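\documentclass[fontsize=11pt,a4paper,DIV=12]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xcolor,xspace}
\definecolor{darkblue}{rgb}{0,0,0.7}
\usepackage[colorlinks=true,citecolor=darkblue,linkcolor=darkblue]{hyperref}

\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}
\newcommand{\fh}{facet-Hamiltonian\xspace}
\newcommand{\Asso}{\operatorname{Asso}}
\newcommand{\Pap}{\Phi_{\geq -1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\huge A Short Proof that Generalized Associahedra are Facet-Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Akitaya, Cardinal, Felsner, Kleist, and Lauff showed that the skeleton of every generalized associahedron contains a cycle that visits each facet exactly once. Their proof rests on the structure theory of bipartite belts in cluster algebras. We give a short proof, uniform in the type, that starts from the definition of the polytope and needs only two facts of linear algebra:
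\begin{itemize}
\item The Cartan matrix is invertible. This is why no facet is missed.
\item The Cartan matrix has a positive eigenvector. This is why no facet is visited twice.
\end{itemize}
The argument involves no cluster algebras, Coxeter numbers, or reduced words, and the period of the belt is never computed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Can one make a round trip along the edges of a polytope and meet each facet in a single stretch? A cycle in the skeleton is \defn{\fh} if its intersection with each facet is nonempty and connected, and a polytope with such a cycle is called \fh as well. The notion is due to Akitaya, Cardinal, Felsner, Kleist, and Lauff~\cite{ACFKL}.

\subsection{Generalized associahedra}

To each finite root system $\Phi$ belongs a simple polytope $\Asso(\Phi)$, its \defn{generalized associahedron}~\cite{FZY,CFZ}. Type $A$ gives the classical associahedron, and types $B$ and $C$ give the cyclohedron. We reprove the main result of~\cite{ACFKL}, which is Theorem~3 there.

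\begin{restatable}{theorem}{main}\label{thm:main}
For every finite root system $\Phi$ of rank at least two, $\Asso(\Phi)$ is \fh.
\end{restatable}

In rank one the polytope is a segment, whose skeleton has no cycle at all.

Here is the idea. Two piecewise-linear involutions act as symmetries on the facets of $\Asso(\Phi)$, and we consider the orbit of one distinguished vertex $N$. The symmetries can move any facet to a facet at $N$, so the condition ``visited exactly once'' needs to be checked only there. At $N$ it is a question about signs of coordinates. A Perron--Frobenius eigenvector confines the whole orbit to a plane, in which the signs can be read off directly.

\subsection{Related work}

\paragraph{Facet-Hamiltonian cycles.}
Type $A$ was settled by Felsner, Kleist, M\"utze, and Sering~\cite{FKMS}, who speak of rainbow cycles. Besides Theorem~\ref{thm:main}, the paper~\cite{ACFKL} treats permutahedra and several families of graph associahedra. Its conjecture on type $B$ permutahedra was proved by Behrooznia et al.~\cite{BBMMRV}.

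\paragraph{Bipartite belts.}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{ACFKL}, which follows a suggestion of Pilaud. It identifies facets with cluster variables~\cite{FZ2}. It then invokes a theorem of Fomin and Zelevinsky~\cite{FZ4}: in finite type, the bipartite belt has period $2(h+2)$, where $h$ is the Coxeter number, it contains all cluster variables, and these correspond to the almost positive roots. Our cycle is the one of~\cite{ACFKL}. What is new is its verification, in which Lemmas~\ref{lem:cover} and~\ref{lem:twice} take the place of that theorem.

\paragraph{Steinberg's ordering of the roots.}
One could also bypass cluster algebras by quoting the explicit list of roots in~\cite[Proposition~2.5]{FZY}, or the related models of Brady and Watt~\cite{BW} and of Ceballos, Labb\'e, and Stump~\cite{CLS}. This moves the work into another theorem, namely that $h$ alternating blocks of commuting simple reflections form a reduced word for the longest element of the Weyl group; see~\cite{St} and~\cite[Lemma~2.1]{FZY}. Our argument needs neither this theorem nor any enumeration of the roots.

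\paragraph{The Coxeter plane.}
The plane in Lemma~\ref{lem:twice} is the classical Coxeter plane, and its construction from a positive eigenvector is standard~\cite{Co,St}. It has been used to draw clusters~\cite{Re} and to fold quivers onto dihedral types~\cite{DT}, and dominant eigenvectors also appear in the study of tropical $T$-systems~\cite{GP}. The usual analysis goes on to determine how a Coxeter element rotates the plane and how the reflecting hyperplanes cut it. We need only that the \emph{piecewise-linear} involutions map the plane to itself, which is a one-line computation.

\subsection{Plan of the paper}

Section~\ref{sec:defs} recalls the definition of $\Asso(\Phi)$. The existence of this polytope, which Theorem~\ref{thm:main} presupposes, is all that we take from the literature on associahedra. Section~\ref{sec:proof} contains the proof.

\section{Clusters and generalized associahedra}
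\label{sec:defs}

We follow~\cite[Section~1]{CFZ}. Let $\Phi$ be an irreducible finite root system of rank $n$, with simple roots $(\alpha_i)_{i\in I}$ and Cartan matrix $A=(a_{ij})$. Thus $A$ is invertible, $a_{ii}=2$, and $a_{ij}\leq 0$ for $i\neq j$. The Dynkin diagram, which joins $i\neq j$ when $a_{ij}\neq 0$, is a tree. Let $I_+$ and $I_-$ be its two color classes. We write $x_i$ for the coefficient of $\alpha_i$ in a vector $x$.

Let $N=\{-\alpha_i : i\in I\}$. The set $\Pap$ of \defn{almost positive roots} consists of $N$ and the positive roots. From now on, ``root'' means an element of $\Pap$. For $\eps\in\{+,-\}$, the formula
\begin{equation}\label{eq:tau}
(\tau_\eps x)_i=
\begin{cases}
-x_i-\sum_{j\neq i}a_{ij}\max(x_j,0) & \text{if } i\in I_\eps,\\
x_i & \text{otherwise}
\end{cases}
\end{equation}
defines an involution of the ambient space that permutes $\Pap$. Let $D$ be the group generated by $\tau_+$ and $\tau_-$. It is immediate from~\eqref{eq:tau} that $\tau_\eps$ is linear on each closed coordinate orthant, negates every vector supported on $I_\eps$, and fixes $-\alpha_j$ for $j\notin I_\eps$.

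\defn{Compatibility} is the symmetric relation on pairs of distinct roots that is characterized by the following two rules:
\begin{itemize}
\item[(C1)] It is invariant under $D$.
\item[(C2)] The root $-\alpha_i$ is compatible with $\beta$ if and only if $\beta_i=0$.
\end{itemize}
The generalized associahedron $\Asso(\Phi)$ is a simple $n$-polytope with one facet for each root, in which a set of facets has a common point exactly when the roots are pairwise compatible \cite[Theorem~1.4]{CFZ}. Its vertices are therefore the \defn{clusters}, the sets of $n$ pairwise compatible roots, and two clusters are adjacent when they share $n-1$ roots. For example, $N$ is a cluster by~(C2). By~(C1), the group $D$ acts on the skeleton. For a reducible root system, the generalized associahedron is the product of those of the irreducible components.

So a cycle of clusters is \fh if, for each root, the clusters containing it form a nonempty cyclic interval. We record a known consequence of the definitions; compare~\cite[Proposition~1.13]{CFZ}.

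\begin{observation}\label{obs:signs}
Let $C$ be a cluster, and let $x=\sum_{\beta\in C}c_\beta\beta$ with all $c_\beta>0$. Then
\begin{itemize}
\item[\textup{(a)}] $x_i<0$ if and only if $-\alpha_i\in C$, and
\item[\textup{(b)}] $gx=\sum_{\beta\in C}c_\beta\, g\beta$ for every $g\in D$.
\end{itemize}
\end{observation}

\begin{proof}
If $-\alpha_i\in C$, then $\beta_i=0$ for all other $\beta\in C$ by~(C2). Otherwise $\beta_i\geq 0$ for all $\beta\in C$. This gives~(a). It also shows that $C$ lies in a closed orthant, where $\tau_+$ and $\tau_-$ are linear. Now~(b) follows by induction on the number of factors $\tau_\pm$ in $g$.
\end{proof}

\section{Facet-Hamiltonian cycles in generalized associahedra}
\label{sec:proof}

Until Subsection~\ref{ssec:products}, let $\Phi$ be irreducible of rank $n\geq 2$, so that $I_+$ and $I_-$ are both nonempty. The \defn{belt} is the finite set of clusters $\B=\{gN : g\in D\}$.

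\subsection{Every root lies in two clusters of the belt}

The first lemma is part of~\cite[Theorem~2.6]{FZY}. We prove it directly, with the averaging trick that Bernstein, Gelfand, and Ponomarev~\cite{BGP} apply to Coxeter transformations.

\begin{lemma}\label{lem:cover}
Every $D$-orbit of roots meets $N$.
\end{lemma}

\begin{proof}
Suppose that an orbit consists of positive roots, and let $z\neq 0$ be its sum. Each $\tau_\eps$ permutes the orbit and is linear on the nonnegative orthant, so it fixes $z$. By~\eqref{eq:tau}, this means that $z_i=-z_i-\sum_{j\neq i}a_{ij}z_j$ for all $i\in I$. Hence $Az=0$, although $A$ is invertible.
\end{proof}

The second lemma is the key step.

\begin{lemma}\label{lem:twice}
For $i\in I_\eps$, the clusters of $\B$ that contain $-\alpha_i$ are exactly $N$ and $\tau_{-\eps}N$.
\end{lemma}

\begin{proof}
The matrix $2\,\mathrm{Id}-A$ is nonnegative, and it is irreducible because the Dynkin diagram is connected. By the Perron--Frobenius theorem it has an eigenvector $p$ with all coordinates positive, say $-\sum_{j\neq k}a_{kj}p_j=\lambda p_k$ for all $k\in I$. Write $p=p^++p^-$, with $p^\pm$ supported on $I_\pm$. All neighbors of an index in $I_+$ lie in $I_-$, so~\eqref{eq:tau} gives
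\[
\tau_+(a\,p^++b\,p^-)=\bigl(\lambda\max(b,0)-a\bigr)\,p^++b\,p^-
\qquad\text{for all } a,b\in\mathbb{R},
\]
and symmetrically for $\tau_-$. Thus $D$ preserves the plane spanned by $p^+$ and $p^-$.

By symmetry, let $i\in I_+$. Both $N$ and $\tau_-N$ contain $-\alpha_i$. Conversely, suppose that $C=gN$ contains $-\alpha_i$, and consider the point $x=g(-p)$. It lies in the plane, so its coordinates have a constant sign on $I_+$ and a constant sign on $I_-$. By Observation~\ref{obs:signs}(b), it is also a combination of all roots of $C$ with positive coefficients. Hence, by Observation~\ref{obs:signs}(a), the cluster $C$ contains \emph{all} $-\alpha_j$ with $j\in I_+$, and either all or none of the $-\alpha_j$ with $j\in I_-$.

If it contains all of them, then $C=N$. If it contains none, then each remaining root $\beta\in C$ is positive, and it is supported on $I_-$ by~(C2). So the root $\tau_-\beta=-\beta$ is negative, that is, it lies in $N$. As $\tau_-$ fixes the $-\alpha_j$ with $j\in I_+$, we get $\tau_-C=N$.
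\end{proof}

\subsection{From the belt to a cycle}

\begin{proposition}\label{prop:irreducible}
If $\Phi$ is irreducible of rank at least two, then $\Asso(\Phi)$ is \fh.
\end{proposition}

\begin{proof}
Call two distinct clusters of $\B$ \defn{neighbors} if they share a root. By Lemma~\ref{lem:twice}, the neighbors of $N$ are the two clusters $\tau_+N\neq\tau_-N$, so those of $gN$ are $g\tau_+N$ and $g\tau_-N$. The resulting graph on $\B$ is $2$-regular, and it is connected because $\tau_+$ and $\tau_-$ generate $D$. Hence it is a cycle $C_1,\ldots,C_m$, with indices taken modulo $m\geq 3$. By Lemmas~\ref{lem:cover} and~\ref{lem:twice}, every root lies in exactly two clusters of $\B$. Therefore the nonempty \defn{blocks} $L_k=C_k\cap C_{k+1}$ partition $\Pap$, and $C_k=L_{k-1}\cup L_k$.

To get from $N$ to $\tau_\eps N$, replace $-\alpha_i$ by $\alpha_i$ for one $i\in I_\eps$ after the other. Every set on the way is a cluster: the pairs that include a negative root are compatible by~(C2), and all other pairs lie in $\tau_\eps N$. Now write $C_k=gN$ and $C_{k+1}=g\tau_\eps N$, and apply $g$. We obtain a path $Q_k$ from $C_k$ to $C_{k+1}$ in the skeleton that keeps $L_k$ and trades the roots of $L_{k-1}$, one at a time, for those of $L_{k+1}$.

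Consider the closed walk $Q_1Q_2\cdots Q_m$. A root of $L_k$ enters during $Q_{k-1}$, stays throughout $Q_k$, leaves during $Q_{k+1}$, and occurs nowhere else. So every facet is visited exactly once. No vertex is repeated either. Indeed, the $C_k$ are distinct and contain two complete blocks each, whereas an inner vertex of $Q_k$ contains only the complete block $L_k$, which determines~$k$.
\end{proof}

Table~\ref{tab:A3} illustrates the construction in type $A_3$.

\begin{table}[htb]
\centering
\caption{The belt in type $A_3$, with $I_+=\{1,3\}$ and $p=(1,\sqrt2,1)$. We abbreviate $\alpha_{12}=\alpha_1+\alpha_2$, and so on. For $C_k=gN$, the pair $(a,b)$ is defined by $g(-p)=a\,p^++b\,p^-$. The nine flips visit the nine facets.}
\label{tab:A3}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
$k$ & $C_k$ & $(a,b)$ & $L_k$ & flips in $Q_k$\\
\hline
1 & $-\alpha_1,\ -\alpha_2,\ -\alpha_3$ & $(-1,\,-1)$ & $-\alpha_2$ & 2\\
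2 & $\alpha_1,\ -\alpha_2,\ \alpha_3$ & $(1,\,-1)$ & $\alpha_1,\ \alpha_3$ & 1\\
3 & $\alpha_1,\ \alpha_{123},\ \alpha_3$ & $(1+\sqrt2,\,1)$ & $\alpha_{123}$ & 2\\
4 & $\alpha_{23},\ \alpha_{123},\ \alpha_{12}$ & $(1+\sqrt2,\,1+\sqrt2)$ & $\alpha_{23},\ \alpha_{12}$ & 1\\
5 & $\alpha_{23},\ \alpha_2,\ \alpha_{12}$ & $(1,\,1+\sqrt2)$ & $\alpha_2$ & 2\\
6 & $-\alpha_3,\ \alpha_2,\ -\alpha_1$ & $(-1,\,1)$ & $-\alpha_3,\ -\alpha_1$ & 1
\end{tabular}
\end{table}

\subsection{Reducible types}
\label{ssec:products}

Proposition~\ref{prop:irreducible} covers all types $A_n,B_n,\ldots,G_2$ of rank at least two. It remains to pass to products.

\main*

\begin{proof}
For this proof only, regard the walk to and fro along a segment as a \fh cycle of length two. By Proposition~\ref{prop:irreducible} and induction on the number of components, it suffices to combine \fh cycles $v_1,\ldots,v_r$ of a polytope $P$ and $w_1,\ldots,w_s$ of a polytope $P'$, where $r,s\geq 2$. The $r+s\geq 4$ distinct vertices
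\[
(v_1,w_s),\quad (v_1,w_1),(v_2,w_1),\ldots,(v_r,w_1),\quad (v_r,w_2),\ldots,(v_r,w_s)
\]
form a cycle in $P\times P'$, along which each coordinate runs once around its own cycle, with pauses. Every facet of $P\times P'$ is of the form $F\times P'$ or $P\times F'$ for a facet $F$ of $P$ or $F'$ of $P'$. Hence it is visited exactly once.
\end{proof}

\begin{remark}
We never used that $A$ has integer entries. The definitions of Section~\ref{sec:defs} carry over to noncrystallographic root systems~\cite[Section~2]{FR}, and the polytopes exist there too~\cite{HLT}. So the same proof applies to the types $H_3$, $H_4$, and $I_2(q)$.
\end{remark}

\end{document}
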